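# Sheaves on measures and the Dold–Kan correspondence in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyckerhoff, Heine and Schneider identified the analytic sheaves of Goodwillie–Weiss calculus on a line or a circle, with stable coefficients, with constructible sheaves on a symmetric product. We extend this Dold–Kan correspondence to every topological manifold $M$. The symmetric product is replaced by the cone of finitely supported positive measures, stratified by the number of atoms. The equivalence is computed by vanishing cycles of linear functions. For connected $M$ it is $t$-exact for a perverse $t$-structure. We also determine how far symmetric products themselves go. In degree $k\ge2$, their analytic expansion is an equivalence exactly when $\dim M=1$. In other dimensions it is fully faithful exactly when $\dim M$ is odd and $k!$ is invertible in the coefficients.

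## Introduction

Let $\mathbb D(M)$ be the poset of finite disjoint unions of open disks in a manifold $M$. An *analytic sheaf* on $M$ is a presheaf on $\mathbb D(M)$ that inverts homotopy equivalences. On the line these are the augmented simplicial objects, and on the circle they are the augmented paracyclic objects. For a stable bicomplete $\infty$-category $\mathcal D$, the main theorems of [DHS26] (Theorems 2.1.1 and 3.1.1) give equivalences

$$
\mathrm{Sh}^*_{\mathbb N}(\mathrm{SP}^\infty(\mathbb R_{\ge0});\mathcal D)\simeq \mathrm{Sh}^{\mathrm{an}}(\mathbb R;\mathcal D),
\qquad
\mathrm{Sh}^*_{\mathbb N}(\mathrm{SP}^\infty(\mathbb C);\mathcal D)\simeq \mathrm{Sh}^{\mathrm{an}}(S^1;\mathcal D).
\tag{0.1}
$$

They explain the correspondences of Lurie [Lur17, §1.2.4] and Dwyer–Kan [DK85] geometrically. Both are given by *analytic expansion*, which sends a constructible sheaf $F$ on the topological monoid $X=\mathrm{SP}^\infty(C)$ to

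$$
\mathbb AF(U)=\operatorname{fib}\big(F(X)\to F(U+X)\big).
\tag{0.2}
$$

The authors of [DHS26] do not expect this functor to be an equivalence in higher dimensions, and they leave higher-dimensional correspondences open.

The difficulty is visible on the strata. The homogeneous layers of an analytic sheaf live on the unordered configuration spaces $\mathrm{Conf}_m(M)$ [Wei99]. The strata of a symmetric product also contain points of higher multiplicity, which change the homotopy type once $\dim M\ge2$. Our remedy is to let multiplicities vary continuously and to count only the distinct points.

Put $\bar M=M$ if $M$ is compact, and let $\bar M=M\cup\{\infty\}$ be the one-point compactification otherwise. Define

$$
X=\mathbb R_{\ge0}[\bar M]=\Big\{\,\text{finite sums }\textstyle\sum_i t_i\delta_{x_i}\ :\ t_i>0,\ x_i\in\bar M\Big\},
$$

with the weak-$*$ topology. Let $X_{\le k}$ consist of the measures with at most $k$ atoms in $M$. With

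$$U+X=\{\mu\in X:\mu(U)>0\},$$

formula (0.2) makes sense unchanged. The advantage of $X$ is that its points have convex neighbourhoods. This reduces the local topology of the stratification to that of configuration spaces.

**Example 0.1.** For $M=S^1$ we recover the filtered space $\mathrm{SP}^k(\mathbb C)\cong\mathbb C^k$. By a theorem of Carathéodory [GS58, §4.1], the moments $c_j=\int z^j\,d\mu$, $1\le j\le k$, define a bijection $X_{\le k}\to\mathbb C^k$. This map is homogeneous and the measures of mass one form a compact set, so it is a homeomorphism. Hence $X_{\le j-1}\subset X_{\le j}$ is the graph of a continuous function $g_j:\mathbb C^{j-1}\to\mathbb C$. In the coordinates $c_j-g_j(c_1,\dots,c_{j-1})$, the filtration of $X_{\le k}$ is the flag $0\subset\mathbb C\subset\dots\subset\mathbb C^k$.

Spaces of measures with boundedly many atoms are known as barycenter spaces. They occur in Vassiliev's simplicial resolutions, and Kallel and Karoui studied their homotopy types [KK11]. Songhafouo Tsopméné and Stanley [STS19] describe polynomial functors by a version of linear functors on a different space built from finite subsets of $M$. Algebraic Dold–Kan theorems for other indexing categories appear in [Wal19], [Li26] and [War26]. We take three ideas from [DHS26]: formula (0.2), the passage between unions and intersections of the opens $U+X$, and the shrinking homotopies of Appendix B. The proofs below do not depend on the results of that paper.

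### 0.1 The cone of measures

The following statements are made precise in §2.1.

1. For every topological manifold $M$, analytic expansion is an equivalence
$$\mathrm{Sh}^*_{\mathbb N}(X;\mathcal D)\simeq\mathrm{Sh}^{\mathrm{an}}(M;\mathcal D).$$
Sheaves on $X_{\le k}$ correspond to polynomial sheaves of degree $\le k$. Both sides are diagrams on an explicit $\infty$-category that is layered over $\mathbb N$, with layers $\mathrm{Conf}_m(M)$.
2. For connected $M$ of positive dimension, the equivalence is $t$-exact for the perversity that assigns $-m$ to the $m$th stratum. On hearts it gives an abelian Dold–Kan correspondence in every dimension.
3. The values of $\mathbb AF$ are vanishing cycles of $F$ along the linear functions $\mu\mapsto\int f\,d\mu$. For closed $M$, Verdier duality exchanges polynomial sheaves and polynomial cosheaves.

### 0.2 Symmetric products

In §3 we treat the functor of [DHS26] for the cone over an arbitrary closed manifold. We determine exactly when it is an equivalence and when it is fully faithful, and in the latter case we find its image. The equivalences (0.1) turn out to be the one-dimensional case. For example, with rational coefficients the functor

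$$\mathrm{Sh}^*_{\mathbb N}(\mathrm{SP}^\infty(\mathbb R^3))\to\mathrm{Sh}^{\mathrm{an}}(\mathbb R^3\setminus0)$$

is fully faithful but not essentially surjective. With integral coefficients it is not fully faithful.

### 0.3 Outlook

In dimension one, [DHS26] also describes complete analytic sheaves as inverse limits along $!$-restrictions or vanishing cycle functors. We characterize them instead by the vanishing of a generic stalk, and we do not extend the inverse limit descriptions. We also do not give generators and relations for the perverse hearts.

## Glossary and conventions

- $M$ is a nonempty second countable topological $n$-manifold without boundary. A *disk* is an open subset homeomorphic to $\mathbb R^n$.
- $\mathcal D$ is a stable $\infty$-category with small limits and colimits. We often omit it from the notation. Mapping spectra are written $\operatorname{map}$, and $t$-structures are indexed homologically.
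- For $U\in\mathbb D(M)$, $|U|$ is the number of components. For $I\subset\pi_0U$, $U_I$ is the union of the components in $I$. We put $\mathbb D^*(M)=\mathbb D(M)\setminus\{\emptyset\}$.
- A presheaf is *invariant* if it inverts the inclusions $U\subset V$ that are homotopy equivalences. Thus $\mathrm{Sh}^{\mathrm{an}}(M)$ consists of the invariant presheaves on $\mathbb D(M)$.
- An analytic sheaf $G$ is *polynomial of degree $\le k$* if the cube $I\mapsto G(U_I)$ is Cartesian whenever $|U|>k$. It is *complete* if $G(\emptyset)$ is the colimit of $G|\mathbb D^*(M)$. These conditions define $\mathrm{Sh}^{\le k}(M)$ and $\mathrm{Sh}^{\mathrm{an}}(M)^c$.
- $\mathrm{Conf}_m=\mathrm{Conf}_m(M)$. Its open subset $\mathrm{Conf}_m\langle V\rangle$ consists of the configurations that meet every component of $V$. We define $\mathrm{SP}^m(M)\langle V\rangle$ in the same way.
- $\mathrm{Loc}$ denotes locally constant sheaves, and $\mathrm{Sh}_{\mathbb N}$ denotes sheaves that are locally constant on each stratum. For an infinite filtration, $\mathrm{Sh}^*_{\mathbb N}(Y)=\lim_k\mathrm{Sh}_{\mathbb N}(Y_{\le k})$ along $*$-restrictions. The sections of $F=(F_k)$ are $F(O)=\lim_kF_k(O\cap Y_{\le k})$.

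## 1 Analytic sheaves from constructible sheaves

### 1.1 The cup-cap equivalence

For $U,V\in\mathbb D(M)$, write $U\preceq V$ if every component of $V$ contains a component of $U$. Let $P$ be the resulting poset, and let $P_m$ be the subposet where $|U|=m$. It has the following properties.

- **(P1)** If $U\preceq V$, then $|U|\ge|V|$. Equality holds exactly when $U\subset V$ is a homotopy equivalence.
- **(P2)** The largest element is $\emptyset$, and $U_J\preceq U_I$ for $I\subset J$. Every relation is a composite of relations that omit one component, followed by a homotopy equivalence.
- **(P3)** $P^{\mathrm{op}}$ is filtered. To bound $U$ and $V$ from below, take small disks about one point in each of their components. If $n\ge1$, we can add arbitrarily many further disks.

Let $\mathcal R$ be the $\infty$-category of invariant presheaves on $P$. Let $\mathcal R^{\le k}$ consist of those that vanish for $|V|>k$. The next statement is a form of the cup-cap equivalence of [DHS26, §1.5]. We give a short proof of the version we need.

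**Theorem 1.1.1.** *There are inverse equivalences $\Phi:\mathcal R\rightleftarrows\mathrm{Sh}^{\mathrm{an}}(M):\Psi$ whose values are total fibres and total cofibres:*

$$
\Phi E(W)=\operatorname*{tfib}_{I\subset\pi_0W}E(W_I),\qquad
\Psi G(U)=\operatorname*{tcof}_{I\subset\pi_0U}G(U_I).
\tag{1.1}
$$

*They identify $\mathcal R^{\le k}$ with $\mathrm{Sh}^{\le k}(M)$. They also identify $\{E:\operatorname{colim}_{P^{\mathrm{op}}}E=0\}$ with $\mathrm{Sh}^{\mathrm{an}}(M)^c$.*

*Proof.* We first work with all presheaves on $P$ and on $\mathbb D(M)$. Write $U\lhd W$ if some component of $U$ lies in $W$. If $U'\preceq U\lhd W\subset W'$, then $U'\lhd W'$. So there is a functor $K$ from $P^{\mathrm{op}}\times\mathbb D(M)$ to pointed sets with $K(U,W)=*$ if $U\lhd W$ and $K(U,W)=S^0$ otherwise. The limit and colimit weighted by $K$ form an adjunction $\Psi\dashv\Phi$, where

$$
\Phi E(W)=\operatorname{fib}\Big(E(\emptyset)\to\lim_{U\lhd W}E(U)\Big),\qquad
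\Psi G(U)=\operatorname{cof}\Big(\operatorname*{colim}_{W\rhd U}G(W)\to G(\emptyset)\Big).
$$

The inclusion $\{W_I\}_{I\ne\emptyset}\subset\{U:U\lhd W\}$ has a left adjoint. It sends $U$ to the union of those components of $W$ that contain a component of $U$. The inclusion $\{U_I\}_{I\neq\emptyset}\subset\{W:U\lhd W\}$ has a right adjoint. It sends $W$ to the union of the components of $U$ that lie in $W$. Cofinality now gives (1.1). In particular, $\Phi$ preserves colimits. Induction on $|W|$ shows that $\Phi E=0$ implies $E=0$, so $\Phi$ is conservative.

It remains to show that the unit is invertible. Every presheaf on $\mathbb D(M)$ is a colimit of presheaves $G=h_V\otimes d$, with $h_V$ representable and $d\in\mathcal D$. For these, $\Psi G=K(-,V)\otimes d$, and hence

$$\Phi\Psi G(W)=\operatorname{tfib}_I\,K(W_I,V)\otimes d.$$

If a component of $W$ is not contained in $V$, the cube is constant in that direction. Then $\Phi\Psi G(W)=0=G(W)$. If $W\subset V$, only the vertex $I=\emptyset$ is nonzero. Then the restriction from $W$ to $\emptyset$ is invertible for both $G$ and $\Phi\Psi G$, and at $\emptyset$ the unit is $\mathrm{id}_d$. So $\Phi$ is an equivalence.

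By (1.1), both functors preserve invariance, and $\mathcal R^{\le k}$ corresponds to $\mathrm{Sh}^{\le k}(M)$. Finally, $\Phi$ sends the constant presheaf $d$ to the presheaf with value $d$ at $\emptyset$ and zero elsewhere. Taking left adjoints gives

$$\operatorname{colim}\Psi G\simeq\operatorname{cof}\big(\operatorname{colim}G|\mathbb D^*(M)\to G(\emptyset)\big).\qquad\square$$

By (P3), polynomial sheaves are complete if $n\ge1$.

### 1.2 Local systems on configuration spaces

We use Lurie's van Kampen theorem [Lur17, A.3.1]. It states that a space is the homotopy colimit of a diagram of open subsets, provided that for each point the members containing it form a weakly contractible category.

**Lemma 1.2.1.** *The functor $L\mapsto\big(U\mapsto\Gamma(\mathrm{Conf}_m\langle U\rangle;L)\big)$ identifies $\mathrm{Loc}(\mathrm{Conf}_m)$ with the invariant presheaves on $P_m$. The resulting restriction functor $\mathrm{res}_m:\mathcal R\to\mathrm{Loc}(\mathrm{Conf}_m)$ has the right adjoint*

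$$R_mL(V)=\Gamma(\mathrm{Conf}_m\langle V\rangle;L).$$

*Moreover $R_mL\in\mathcal R^{\le m}$ and $\mathrm{res}_mR_mL\simeq L$.*

*Proof.* Fix $V\in P$. Cover $\mathrm{Conf}_m\langle V\rangle$ by the contractible opens $\mathrm{Conf}_m\langle U\rangle$ with $U\in P_m$ and $U\preceq V$. The members containing a given configuration form a cofiltered poset, so van Kampen applies.

For $V=\emptyset$, this identifies the classifying space of $P_m$ with $\mathrm{Conf}_m$. That proves the first claim, by (P1). For general $V$, it shows that the displayed formula computes the right Kan extension from $P_m$ to $P$. This extension is invariant by Lemma B.1. $\square$

Let $\mathcal E(M)$ be the localization of $P^{\mathrm{op}}$ at the homotopy equivalences, so that $\mathcal R=\mathrm{Fun}(\mathcal E(M),\mathcal D)$. A configuration $S$ determines an object of $\mathcal E(M)$, represented by small disks $V_S$ about its points.

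**Corollary 1.2.2.** *For configurations $S$ and $T$ with $|T|=m$,*

$$\mathrm{Map}_{\mathcal E(M)}(S,T)\simeq\operatorname{hofib}_T\big(\mathrm{Conf}_m\langle V_S\rangle\to\mathrm{Conf}_m\big).$$

*In particular, the cardinality functor $\mathcal E(M)\to\mathbb N$ is conservative and has fibres $\mathrm{Conf}_m$.*

*Proof.* Lemma 1.2.1 and its proof also hold for presheaves of spaces. Take the right Kan extension of a space $Z$ along $\{T\}\to\mathcal E(M)$. Its value at $S$ is $Z^{\mathrm{Map}(S,T)}$. Extending first to $\mathrm{Conf}_m$ and then applying $R_m$ gives $Z^H$ instead, where $H$ is the displayed homotopy fibre. The comparison is natural in $Z$, so the Yoneda lemma applies. $\square$

### 1.3 A criterion for analytic expansion

Let $Y$ be a locally compact Hausdorff space, filtered by closed subsets $Y_{\le0}\subset\dots\subset Y_{\le k}=Y$. Assume that the strata $j_m:Y_m\to Y$ are locally polyhedral (Appendix A).

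Call an open set $B\subset Y\setminus Y_{\le l-1}$ an *$l$-star* if every point of $B\cap Y_l$ has a neighbourhood basis of opens $O\subset B$ such that $O\cap Y_m\to B\cap Y_m$ is a weak equivalence for all $m$.

**Definition 1.3.1.** Suppose we are given opens $Y\langle D\rangle\subset Y$, increasing with the disk $D\subset M$, and maps $\iota_m:\mathrm{Conf}_m\to Y_m$ for $m\le k$. For $V\in\mathbb D(M)$ with components $V_i$, put

$$Y\langle V\rangle=\bigcap_iY\langle V_i\rangle,\qquad V+Y=\bigcup_iY\langle V_i\rangle.$$

We call $Y$ *admissible* if the following hold.

- **(A1)** Every point of $Y_l$ lies in an $l$-star.
- **(A2)** $Y\langle V\rangle$ is a $|V|$-star. It is empty if $|V|>k$, and otherwise $Y\langle V\rangle\cap Y_{|V|}$ is contractible.
- **(A3)** $\iota_m^{-1}(Y\langle V\rangle)=\mathrm{Conf}_m\langle V\rangle$.

For a sheaf $F$ on $Y$, define $\mathbb AF$ as in (0.2). Define a presheaf on $P$ by $\rho F(V)=F(Y\langle V\rangle)$.

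**Lemma 1.3.2.** *Let $Y$ be admissible and $F\in\mathrm{Sh}_{\mathbb N}(Y)$.*

1. *For $L\in\mathrm{Loc}(Y_m)$, the sheaf $j_{m*}L$ is constructible. The sheaf $F$ is a finite iterated extension of such sheaves.*
2. *For $y\in Y\langle V\rangle\cap Y_{|V|}$, the map $\rho F(V)\to F_y$ is an equivalence.*
3. *We have $\rho F\in\mathcal R^{\le k}$, $\mathrm{res}_m\rho F\simeq\iota_m^*j_m^*F$ and $\mathbb AF\simeq\Phi\rho F$.*

*Proof.* Let $B$ be an $l$-star and let $O$ be as in its definition. The restriction

$$(j_{m*}L)(B)=\Gamma(B\cap Y_m;L)\to\Gamma(O\cap Y_m;L)=(j_{m*}L)(O)$$

is an equivalence. By Lemma A.1, $j_{m*}L$ is constant on $B\cap Y_l$ with value $(j_{m*}L)(B)$. So it is constructible by (A1), and it satisfies (2).

If $F$ is supported on $Y_{\le m}$, the fibre of $F\to j_{m*}j_m^*F$ is constructible and supported on $Y_{\le m-1}$. Induction proves (1), and (2) follows.

If $U\subset V$ is a homotopy equivalence, then (2) identifies $\rho F(U)$ and $\rho F(V)$ with the same stalk. So $\rho F$ is invariant. For $|V|=m$, both pullback maps

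$$F(Y\langle V\rangle)\to\Gamma(Y\langle V\rangle\cap Y_m;j_m^*F)\to\Gamma(\mathrm{Conf}_m\langle V\rangle;\iota_m^*j_m^*F)$$

are equivalences, by (2) and contractibility. Finally, the natural map $F(W+Y)\to\lim_{U\lhd W}\rho F(U)$ is an equivalence. Indeed, its target is $\lim_{I\ne\emptyset}F(Y\langle W_I\rangle)$, which is the Čech limit for the cover of $W+Y$ by the $Y\langle W_i\rangle$. $\square$

Pullback along $\iota_m$ defines a map $\beta_L:\rho\,j_{m*}L\to R_m\iota_m^*L$. Its value at $V$ is

$$
\Gamma(Y\langle V\rangle\cap Y_m;L)\to\Gamma(\mathrm{Conf}_m\langle V\rangle;\iota_m^*L).
$$

**Proposition 1.3.3.** *Let $Y$ be admissible. Suppose that all the functors $\iota_m^*:\mathrm{Loc}(Y_m)\to\mathrm{Loc}(\mathrm{Conf}_m)$ are fully faithful and all the maps $\beta_L$ are equivalences. Then $\rho$, and hence $\mathbb A$, is fully faithful. The image of $\rho$ consists of those $E\in\mathcal R^{\le k}$ for which every $\mathrm{res}_mE$ lies in the image of $\iota_m^*$.*

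*Proof.* Adjunction and Lemma 1.3.2(3) identify the map

$$\operatorname{map}(F,j_{m*}L)\to\operatorname{map}(\rho F,\rho j_{m*}L)\simeq\operatorname{map}(\rho F,R_m\iota_m^*L)$$

with the map

$$\operatorname{map}(j_m^*F,L)\to\operatorname{map}(\iota_m^*j_m^*F,\iota_m^*L).$$

The latter is an equivalence. So $\rho$ is fully faithful, by Lemma 1.3.2(1).

The condition on $E$ is necessary by Lemma 1.3.2(3). It is also preserved by fibres, because the $\iota_m^*$ are fully faithful. Suppose that $E\in\mathcal R^{\le m}$ satisfies it, and write $\mathrm{res}_mE\simeq\iota_m^*L$. The fibre of the unit $E\to R_m\iota_m^*L\simeq\rho j_{m*}L$ lies in $\mathcal R^{\le m-1}$ and satisfies the condition. By induction it is in the image of $\rho$, and therefore so is $E$. $\square$

**Remark 1.3.4.** Suppose $Y$ has an infinite filtration by compatible admissible spaces $Y_{\le k}$. We have $\mathcal R=\lim_k\mathcal R^{\le k}$, where the transition functor to $\mathcal R^{\le k}$ replaces the values at $|V|>k$ by zero. By Lemma 1.3.2(2), $\rho$ carries $*$-restrictions to these transition functors. Hence $\mathbb A=\Phi\rho$ on $\mathrm{Sh}_{\mathbb N}^*(Y)$ is the limit of its finite versions, and Proposition 1.3.3 also holds for $k=\infty$.

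## 2 The cone of measures and the Dold–Kan correspondence

### 2.1 The results

Let $X=\mathbb R_{\ge0}[\bar M]$. Put $X\langle D\rangle=\{\mu:\mu(D)>0\}$ and $\iota_m(T)=\sum_{x\in T}\delta_x$. The *generic stalk* of $F\in\mathrm{Sh}^*_{\mathbb N}(X)$ is the filtered colimit $\operatorname{colim}_{V\in P^{\mathrm{op}}}F(X\langle V\rangle)$. Let $\mathrm{Sh}^0_{\mathbb N}(X)$ be the subcategory on which it vanishes.

**Theorem 2.1.1.** *For every topological manifold $M$ and every stable bicomplete $\mathcal D$, analytic expansion gives equivalences*

$$
\begin{aligned}
\mathrm{Sh}^*_{\mathbb N}(X;\mathcal D)&\simeq\mathrm{Sh}^{\mathrm{an}}(M;\mathcal D),\\
\mathrm{Sh}^0_{\mathbb N}(X;\mathcal D)&\simeq\mathrm{Sh}^{\mathrm{an}}(M;\mathcal D)^c,\\
\mathrm{Sh}_{\mathbb N}(X_{\le k};\mathcal D)&\simeq\mathrm{Sh}^{\le k}(M;\mathcal D).
\end{aligned}
$$

*Moreover, $\rho$ identifies $\mathrm{Sh}^*_{\mathbb N}(X;\mathcal D)$ with $\mathrm{Fun}(\mathcal E(M),\mathcal D)$. In these terms, $\mathbb A$ and its inverse are given by (1.1).*

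This is proved in §2.2.

Restriction identifies complete analytic sheaves with invariant presheaves on $\mathbb D^*(M)$. A $t$-structure on $\mathcal D$ therefore induces a *standard* $t$-structure on $\mathrm{Sh}^{\mathrm{an}}(M)^c$, defined by the values on nonempty opens.

**Theorem 2.1.2.** *Let $M$ be connected with $n\ge1$. Let $\mathcal D$ carry any $t$-structure, with heart $\mathcal A$.*

1. *The objects of $\mathrm{Sh}^0_{\mathbb N}(X)$ whose stalks on $X_m$ lie in $\mathcal D_{\ge m}$ for all $m$ form the connective part of a $t$-structure. Analytic expansion carries it to the standard one. On hearts,*
$$\mathrm{Perv}(X;\mathcal A)\simeq\{\text{invariant presheaves }\mathbb D^*(M)^{\mathrm{op}}\to\mathcal A\}.$$
2. *These $t$-structures restrict to $\mathrm{Sh}_{\mathbb N}(X_{\le k})\simeq\mathrm{Sh}^{\le k}(M)$. On $X_{\le k}$ the restriction is the perverse $t$-structure of perversity $X_m\mapsto-m$.*

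This is proved in §2.4. For $M=S^1$ the stratum $X_m$ has real dimension $2m$, so the perversity is the middle one.

**Theorem 2.1.3.** *Let $F\in\mathrm{Sh}_{\mathbb N}(X_{\le k})$.*

1. *Let $f:\bar M\to\mathbb R$ be continuous with $U=\{f<0\}\in\mathbb D(M)$, and put $\ell_f(\mu)=\int f\,d\mu$. Then*
$$\mathbb AF(U)\simeq\big(\Gamma_{\{\ell_f\ge0\}}F\big)_0 .$$
2. *If $M$ is closed, Verdier duality on $X_{\le k}$ induces an equivalence between polynomial sheaves and polynomial cosheaves of degree $\le k$:*
$$\mathrm{Sh}^{\le k}(M;\mathcal D)\simeq\mathrm{Sh}^{\le k}(M;\mathcal D^{\mathrm{op}})^{\mathrm{op}}.$$

This is proved in §2.3. For $M=S^1$ and $f=\cos r\theta$, the function $\ell_f$ is the real part of the $r$th moment. So (1) is the counterpart of the power sum formula in [DHS26].

### 2.2 The analytic expansion equivalence

The measures in $X_{\le k}$ of mass at most $b$ form a continuous image of $\bar M^k$ times a simplex. Hence $X_{\le k}$ is locally compact Hausdorff and closed in $X_{\le k+1}$. For open $U\subset\bar M$, the function $\nu\mapsto\nu(U)$ is lower semicontinuous. The total mass is continuous.

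Let $\mu=\sum t_i\delta_{x_i}$, where one atom may lie at $\infty$. Choose disjoint open neighbourhoods $V'_i$ of the $x_i$, taking disks for the atoms in $M$. For $\varepsilon>0$ smaller than all $t_i$, put

$$
O=\{\nu\in X:\ \nu(V_i')>t_i-\varepsilon\text{ for all }i,\ \ \nu(\bar M)<\mu(\bar M)+\varepsilon\}.
\tag{2.1}
$$

These sets are open and convex. If $\mu$ has $r$ atoms and $\nu\in O$, then $|\nu(V_i')-t_i|\le(r+1)\varepsilon$, and $\nu$ has mass at most $(r+1)\varepsilon$ outside the $V_i'$. So the sets (2.1) form a neighbourhood basis at $\mu$.

If $\mu$ and $\nu\in O$ both lie in $X_m$, then $\nu$ has exactly one atom in each of the disks. It follows that the support map $s:X_m\to\mathrm{Conf}_m$ is a fibre bundle. Its fibre is $\mathbb R_{>0}^m$ for compact $M$, and $\mathbb R_{>0}^m\times\mathbb R_{\ge0}$ otherwise. In particular, $X_m$ is a manifold, possibly with boundary.

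**Lemma 2.2.1.** *If $O\subset X$ is open and convex, then $s:O\cap X_m\to s(O\cap X_m)$ is a homotopy equivalence.*

*Proof.* The image is open, the map has local sections, and its fibres are convex. A partition of unity gives a global section. The fibrewise linear homotopy deforms $O\cap X_m$ onto it. $\square$

*Proof of Theorem 2.1.1.* The set $X\langle V\rangle$ is open and convex, and

$$s(X\langle V\rangle\cap X_m)=\mathrm{Conf}_m\langle V\rangle.$$

Since $\iota_m$ is a section of $s$, Lemma 2.2.1 shows that

$$
\iota_m:\mathrm{Conf}_m\langle V\rangle\to X\langle V\rangle\cap X_m\quad\text{is a homotopy equivalence.}
\tag{2.2}
$$

We check that $X\langle V\rangle$ meets $X_{\le k}$ in a star. Let $\mu\in X\langle V\rangle\cap X_{|V|}$. Take $O$ as in (2.1), with the union $V'$ of the disks contained in $V$. Then $V'\subset V$ is a homotopy equivalence and $O\subset X\langle V'\rangle$. We claim that

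$$s(O\cap X_m)=\mathrm{Conf}_m\langle V'\rangle.$$

Given $T$ on the right, put mass $t_i$ at one point of $T\cap V_i'$ for each disk. Keep the mass of $\mu$ at $\infty$, and give the remaining points of $T$ positive masses of total less than $\varepsilon$. The resulting measure lies in $O$, which proves the claim.

By Lemma 2.2.1, the inclusion $O\cap X_m\subset X\langle V\rangle\cap X_m$ is thus equivalent to $\mathrm{Conf}_m\langle V'\rangle\subset\mathrm{Conf}_m\langle V\rangle$. This is a weak equivalence by Lemma B.1. Together with (2.2), this proves (A2). Every point of $X_l$ lies in some $X\langle V\rangle$ with $|V|=l$, which gives (A1). Condition (A3) is clear. So $X_{\le k}$ is admissible.

By (2.2), all $\iota_m^*$ and all $\beta_L$ are equivalences. Proposition 1.3.3 and Remark 1.3.4 show that $\rho$ gives equivalences $\mathrm{Sh}_{\mathbb N}(X_{\le k})\simeq\mathcal R^{\le k}$ and $\mathrm{Sh}^*_{\mathbb N}(X)\simeq\mathcal R$. Now apply Theorem 1.1.1. $\square$

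### 2.3 Vanishing cycles and Verdier duality

*Proof of Theorem 2.1.3.* (1) The sets $O_\varepsilon=\{\nu(\bar M)<\varepsilon\}$ form a neighbourhood basis of $0$. Consider the inclusions of convex open sets

$$O_\varepsilon\subset X,\qquad O_\varepsilon\cap\{\ell_f<0\}\subset U+X.$$

On $X_m$, both sides of the first inclusion have image $\mathrm{Conf}_m$ under $s$. Both sides of the second have image $\{T:T\cap U\ne\emptyset\}$, because we may put almost all the mass at a point of $T\cap U$.

By Lemma 2.2.1, both inclusions are homotopy equivalences on each stratum. They therefore induce equivalences on sections of each $j_{m*}L$, and hence on sections of $F$. Thus

$$\mathbb AF(U)\simeq\operatorname{fib}\big(F(O_\varepsilon)\to F(O_\varepsilon\cap\{\ell_f<0\})\big).$$

Taking the colimit over $\varepsilon$ gives the claim.

(2) Verdier duality $\mathcal V$ is an equivalence from sheaves to cosheaves, that is, to $\mathcal D^{\mathrm{op}}$-valued sheaves. It satisfies $\mathcal Vj_{m!}\simeq j_{m*}\mathcal V$ ([Lur17, 5.5.5.1], [Vol25a]). Since $X_m$ is now a manifold without boundary, $\mathcal V$ identifies its locally constant sheaves with its locally constant cosheaves.

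The sheaves $j_{m!}L$ generate $\mathrm{Sh}_{\mathbb N}(X_{\le k})$ under finite extensions. By Lemma 1.3.2(1) for $\mathcal D^{\mathrm{op}}$, their images generate exactly the constructible cosheaves. So $\mathcal V$ restricts to an equivalence on constructible objects. Apply Theorem 2.1.1 to $\mathcal D$ and to $\mathcal D^{\mathrm{op}}$. $\square$

### 2.4 Perverse sheaves and $t$-exactness

Let $M$ be connected with $n\ge1$. For disjoint $U,W\in\mathbb D(M)$, put

$$\delta G(U;W)=\operatorname*{tfib}_{I\subset\pi_0W}G(U\cup W_I).$$

**Lemma 2.4.1.** *If $U\ne\emptyset$, then $\delta G(U;W)$ is a retract of $G(U\cup W)$. Consequently, $G\mapsto\delta G(U;W)$ is $t$-exact for the standard $t$-structure.*

*Proof.* We induct on $|W|$, the case $W=\emptyset$ being trivial. Mark one point in each component of $U\cup W$. By invariance, we may shrink the components about these points.

Choose a path from a marked point of $U$ to a marked point of $W$. It has a subpath from a marked point $a\in U$ to a marked point $b\in W$ that meets no other marked point. So $a$ and $b$ lie in one component of the complement of the other marked points. They therefore lie in a disk $D$ that is relatively compact in this component. Shrink the components $U_a$ and $W_b$ into $D$, and shrink all the others away from $D$.

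Put $W'=W\setminus W_b$. The composite $U\subset U\cup W_b\subset U\cup D$ is a homotopy equivalence, and $U\cup D$ is disjoint from $W'$. Hence the map

$$\delta G(U\cup W_b;W')\to\delta G(U;W')$$

has a section. Its fibre $\delta G(U;W)$ is then a retract of its source. By induction, the source is a retract of $G(U\cup W)$. $\square$

**Lemma 2.4.2.** *Let $G$ be complete and $E=\Psi G$. Then $E(V)$ is a filtered colimit of finite iterated extensions of objects $\delta G(D;W)[|W|]$, where $D$ is a disk and $|W|\ge|V|$.*

*Proof.* The total cofibre of an $r$-cube is its total fibre shifted by $r$. So (1.1) gives fibre sequences

$$
\delta G(D;W)[|W|]\to E(W)\to E(W\cup D).
\tag{2.3}
$$

By (P2), the fibre of $E(V)\to E(U)$ is an iterated extension of the stated kind for every $U\preceq V$. Since $P^{\mathrm{op}}$ is filtered and $\operatorname{colim}E=0$, we have

$$E(V)\simeq\operatorname*{colim}_{U\preceq V}\operatorname{fib}\big(E(V)\to E(U)\big).\qquad\square$$

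*Proof of Theorem 2.1.2.* Let $G=\mathbb AF$ be complete, and put $E=\rho F=\Psi G$. By Lemma 1.3.2(2), the stalks of $F$ on $X_m$ are the objects $E(V)$ with $|V|=m$.

Suppose $E(V)\in\mathcal D_{\ge|V|}$ for all $V$. By (1.1), $G(U)$ is an iterated extension of the objects $E(U_I)[-|I|]$, so it is connective. Conversely, suppose $G$ is connective on nonempty opens. Then Lemmas 2.4.1 and 2.4.2 give $E(V)\in\mathcal D_{\ge|V|}$. So the stalk condition describes the connective part of the standard $t$-structure, which proves (1).

By (2.3) and Lemma 2.4.2, a complete $G$ is polynomial of degree $\le k$ if and only if $\delta G(D;W)=0$ for all disks $D$ and all $W$ disjoint from $D$ with $|W|>k$. By Lemma 2.4.1, this condition is preserved by truncation. So the $t$-structure restricts to $\mathrm{Sh}^{\le k}(M)$.

By Lemma 1.3.2(1), the recollements for $X_{\le m-1}\subset X_{\le m}$ restrict to constructible sheaves. The perverse $t$-structure on $X_{\le k}$ therefore exists by gluing [BBD82, 1.4.10]. Its connective part is given by the same stalk condition, so the two $t$-structures agree. $\square$

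**Remark 2.4.3.** Connectedness is needed. Take $M=\mathbb R\sqcup\mathbb R$ and $0\ne a\in\mathcal A$. Let $L$ be the local system on $X_1$ that is $a[1]$ over the first line and zero over the second. Then $j_{1*}L$ is perverse, but its analytic expansion takes the value $a[1]$ on a disk in the second line.

## 3 Symmetric products in higher dimensions

### 3.1 The results

Let $N$ be a nonempty closed topological manifold. Let $C$ be its open cone and $C^*=N\times\mathbb R_{>0}$. We treat both versions of analytic expansion used in [DHS26]. Either $M=C^*$, or $M=N$. In the second, *radial* case, an open $U\subset N$ stands for $U\times\mathbb R_{>0}$. As before, $n=\dim M$.

An *exchange* is a loop in $\mathrm{Conf}_m(M)$ that interchanges two points inside a disk, while the other points stay fixed outside that disk.

**Theorem 3.1.1.** *Let $\mathcal D\ne0$ and $2\le k\le\infty$. Consider*

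$$\mathbb A:\mathrm{Sh}_{\mathbb N}(\mathrm{SP}^k(C);\mathcal D)\to\mathrm{Sh}^{\le k}(M;\mathcal D),$$

*where for $k=\infty$ the two sides mean $*$-sheaves and analytic sheaves.*

1. *$\mathbb A$ is an equivalence if and only if $n=1$.*
2. *For $n\neq1$, it is fully faithful if and only if $n$ is odd and every prime $p\le k$ acts invertibly on every object of $\mathcal D$.*
3. *In the fully faithful case of (2), its image consists of those $G$ for which every exchange acts on the local systems $\mathrm{res}_m\Psi G$ by a map homotopic to the identity.*

We reduce this to a property of $\mathrm{Conf}_j(\mathbb R^n)$ in §3.2 and finish the proof in §3.3.

### 3.2 Reduction to acyclicity

Let $k$ be finite and $Y=\mathrm{SP}^k(C)$, with strata $Y_m=\mathrm{SP}^m(C^*)$. Let $Y\langle D\rangle$ consist of the sums with a summand in $D$. Let $\iota_m$ be the inclusion, where in the radial case we identify $N$ with $N\times\{1\}$.

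A *basic open* in a symmetric product of a manifold is a set $B=\prod_i\mathrm{SP}^{m_i}(D_i)$ with disjoint disks $D_i$. Basic opens are contractible polyhedra, and they form a basis.

**Lemma 3.2.1.** *The space $Y$ is admissible.*

*Proof.* A point of $Y_l$ has a neighbourhood basis of sets $O=B\times\mathrm{SP}^{k-l}(C_\varepsilon)$. Here $B\subset Y_l$ is basic, and $C_\varepsilon$ is a small cone disjoint from the disks of $B$. We have

$$O\cap Y_m=B\times\mathrm{SP}^{m-l}(N\times(0,\varepsilon)).$$

Inclusions among such sets with the same $l$ are homotopy equivalences on all strata. This proves (A1).

Let $y\in Y\langle V\rangle\cap Y_l$ with $l=|V|$, and let $O\subset Y\langle V\rangle$ be such a neighbourhood of $y$. The subspace $y+\mathrm{SP}^{m-l}(N\times(0,\varepsilon))$ is a deformation retract of $O\cap Y_m$. It also includes into $y+\mathrm{SP}^{m-l}(C^*)$ by a homotopy equivalence. By Lemma B.2, the latter space includes into $Y\langle V\rangle\cap Y_m$ by a weak equivalence. So $Y\langle V\rangle$ is an $l$-star. Its intersection with $Y_l$ is a product of disks, which proves (A2). Condition (A3) is clear. $\square$

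In both cases, $\mathrm{SP}^m(M)\langle V\rangle\subset Y\langle V\rangle\cap Y_m$ is a homotopy equivalence. We may therefore regard $\iota=\iota_m$ as the open embedding $\mathrm{Conf}_m\subset\mathrm{SP}^m(M)$. Then $\beta_L(V)$ is obtained from the unit $L\to\iota_*\iota^*L$ by taking sections over $\mathrm{SP}^m(M)\langle V\rangle$.

For a basic open $B\subset\mathrm{SP}^m(M)$, put

$$B^\circ=B\cap\mathrm{Conf}_m\cong\prod_i\mathrm{Conf}_{m_i}(\mathbb R^n).$$

Call a space $Z$ *$\mathcal D$-acyclic* if $d\to d^Z$ is an equivalence for all $d\in\mathcal D$. This property is closed under finite products.

**Proposition 3.2.2.** *The functor $\mathbb A$ is fully faithful if and only if $\mathrm{Conf}_j(\mathbb R^n)$ is $\mathcal D$-acyclic for all $j\le k$. In that case its image consists of those $G$ for which each $\mathrm{res}_m\Psi G$ extends to a local system on $\mathrm{SP}^m(M)$.*

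*Proof.* Assume acyclicity. The unit $L\to\iota_*\iota^*L$ is an equivalence on every basic open. Applying Lemma A.1 to its fibre shows that it is an equivalence of sheaves. So $\iota^*$ is fully faithful and $\beta_L$ is invertible, and Proposition 1.3.3 applies.

Conversely, let $m\le k$ be minimal such that $\mathrm{Conf}_m(\mathbb R^n)$ is not $\mathcal D$-acyclic. Then $m\ge2$. Choose an object $d$ that witnesses this, and let $L$ be the constant sheaf with value $d$. Put

$$Q=\operatorname{fib}(\beta_L),\qquad \mathcal Q=\operatorname{fib}(L\to\iota_*\iota^*L).$$

By minimality of $m$ and Lemma A.1, the sheaf $\mathcal Q$ is supported on the small diagonal $\{m\cdot x:x\in M\}$. If $|V|\ge2$, then $\mathrm{SP}^m(M)\langle V\rangle$ misses this diagonal, so $Q(V)=0$. If $V$ is a disk, then $\mathrm{SP}^m(M)\langle V\rangle$ and $\mathrm{SP}^m(V)$ meet the diagonal in the same set. Hence

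$$Q(V)\simeq\mathcal Q(\mathrm{SP}^m(V))\simeq\operatorname{fib}\big(d\to d^{\mathrm{Conf}_m(V)}\big)\ne0.$$

Thus $Q$ is a nonzero object of $\mathcal R^{\le1}$.

In degree $\le1$, configuration spaces and symmetric products coincide. So Proposition 1.3.3 gives $Q\simeq\rho F$ for some $F$ supported on $Y_{\le1}$. If $\rho$ were fully faithful on $Y$, we would have

$$\operatorname{map}(Q,\rho j_{m*}L)\simeq\operatorname{map}(j_m^*F,L)=0.$$

We also have $\operatorname{map}(Q,R_m\iota^*L)=0$, since $\mathrm{res}_mQ=0$. Hence $\operatorname{map}(Q,Q)=0$, a contradiction. $\square$

### 3.3 Acyclic configuration spaces

We use three known results.

- **(a)** For odd $n$, the space $\mathrm{Conf}_j(\mathbb R^n)$ is rationally acyclic, and the ordered configuration space $F_j(\mathbb R^n)$ has torsion-free homology [Coh76]. By transfer, $\mathrm{Conf}_j(\mathbb R^n)$ has the $\mathbb Z[1/j!]$-homology of a point.
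- **(b)** For a prime $p$, the map $H^i(B\mathbb Z/p;\mathbb F_p)\to H^i(F_p(\mathbb R^n)/(\mathbb Z/p);\mathbb F_p)$ is injective for $i\le(n-1)(p-1)$ ([Coh76], [BLZ15]).
- **(c)** Let a thick subcategory of finite spectra contain $Z$. If $H_*(Z;\mathbb Q)\ne0$, it contains the sphere spectrum $\mathbb S$. If the complex $K$-theory $K^*(Z)_{(p)}$ is nonzero, it contains $\mathbb S/p$. These are cases of the thick subcategory theorem [HS98], in the integral form of [Bal10, §9].

**Lemma 3.3.1.** *Let $\mathcal D\ne0$ and $2\le k<\infty$. The spaces $\mathrm{Conf}_j(\mathbb R^n)$, $j\le k$, are all $\mathcal D$-acyclic if and only if either $n=1$, or $n$ is odd and $k!$ acts invertibly on $\mathcal D$.*

*Proof.* For $n=1$ the spaces are contractible. For $n=0$, the space $\mathrm{Conf}_2(\mathbb R^0)$ is empty and hence not acyclic. For $n\ge2$ the spaces have finite homotopy type. Acyclicity then says that their reduced suspension spectra belong to the thick subcategory

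$$\mathcal I=\{Z\text{ finite}:d^Z=0\text{ for all }d\in\mathcal D\}.$$

If $n$ is even, then $\mathrm{Conf}_2(\mathbb R^n)\simeq\mathbb{RP}^{n-1}$ has nonzero reduced rational homology. By (c), acyclicity would force $\mathcal D=0$.

Let $n\ge3$ be odd. If $k!$ is invertible, then (a) and the Atiyah–Hirzebruch spectral sequence for the spectra $\operatorname{map}(d',d)$ give acyclicity.

Conversely, assume acyclicity and let $p\le k$ be prime. Let $\xi$ be the complex vector bundle on $\mathrm{Conf}_p(\mathbb R^n)$ associated with the permutation representation. On $F_p(\mathbb R^n)/(\mathbb Z/p)$, its total Chern class modulo $p$ is

$$\prod_{a\in\mathbb F_p}(1+au)=1-u^{p-1},$$

where $u$ generates $H^2(B\mathbb Z/p;\mathbb F_p)$. By (b), $u^{p-1}\ne0$ on this space. So for $q$ prime to $p$, the class $q([\xi]-p)$ has a nontrivial total Chern class. It follows that $\widetilde K^0(\mathrm{Conf}_p(\mathbb R^n))_{(p)}\ne0$. By (c), $\mathbb S/p\in\mathcal I$, which means that $p$ acts invertibly. $\square$

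*Proof of Theorem 3.1.1.* Let $k$ be finite. Proposition 3.2.2 and Lemma 3.3.1 prove (2), and they give full faithfulness for $n=1$. It remains to decide which local systems $L$ on $\mathrm{Conf}_m$, $m\le k$, extend to $\mathrm{SP}^m(M)$.

Suppose that $\Gamma(B^\circ;L)\to L_T$ is an equivalence for every basic open $B$ and every $T\in B^\circ$. Then $\iota_*L$ inverts inclusions of basic opens. By Lemma A.1 it is locally constant, so it is an extension of $L$. For $n=1$ every $B^\circ$ is contractible, so every $L$ extends, and $\mathbb A$ is an equivalence.

Now let $n\ge3$ be odd, with $k!$ invertible. Exchanges are null-homotopic in $\mathrm{SP}^m(M)$, so they act trivially on any local system that extends. Conversely, suppose they act trivially on $L$. The group $\pi_1B^\circ=\prod_iS_{m_i}$ is generated by exchanges. So for every $d$, the homotopy groups of $\operatorname{map}(d,L)$ are constant local systems of $\mathbb Z[1/k!]$-modules on $B^\circ$. By (a) and the Atiyah–Hirzebruch spectral sequence, $\Gamma(B^\circ;L)\simeq L_T$. Hence $L$ extends, which proves (3).

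To finish (1), let $L$ be the direct image on $\mathrm{Conf}_2$ of a nonzero constant sheaf $d$ on the ordered configuration space. An exchange swaps the summands of its stalk $d\oplus d$. By (3), $\Phi R_2L$ is not in the image of $\mathbb A$.

The case $k=\infty$ follows from Remark 1.3.4, together with the fact that each finite version of $\mathbb A$ is a restriction of the infinite one. $\square$

For $M=\mathbb R$ and $M=S^1$, this recovers (0.1). By Lemma 1.3.2, the resulting equivalence $\mathrm{Sh}_{\mathbb N}(\mathrm{SP}^k(C))\simeq\mathrm{Sh}_{\mathbb N}(X_{\le k})$ preserves the stalks on the $m$th stratum. So Theorem 2.1.2 also gives $t$-exactness on $\mathrm{SP}^k(\mathbb R_{\ge0})$ and $\mathrm{SP}^k(\mathbb C)$. It does so without the presentability, accessibility and left completeness assumptions that [DHS26] makes in the complex case.

## Appendix A. A criterion for local constancy

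A space is *locally polyhedral* if it is covered by opens homeomorphic to locally finite simplicial complexes of finite dimension. We use the following facts about sheaves on locally compact Hausdorff spaces. For stable bicomplete coefficients, see [Vol25a] and [Vol25b, §3], which build on [Lur09, §7.3.4] and [Lur17, Appendix A].

- Pullback functors exist, and open-closed decompositions give recollements.
- For compact $K$, put $F(K)=\operatorname{colim}_{O\supset K}F(O)$. This value is unchanged by restricting $F$ to a closed subspace containing $K$. These values satisfy Mayer–Vietoris, and $F(O)=\lim_{K\subset O}F(K)$.
- On a locally polyhedral space, locally constant sheaves are functors from the singular complex to $\mathcal D$. Their sections over an open set are the limit over its singular complex.

**Lemma A.1.** *Let $F$ be a sheaf on a locally compact Hausdorff space $B$, and let $Z\subset B$ be closed and locally polyhedral. Suppose every point of $Z$ has a neighbourhood basis of opens $O\subset B$ for which $F(B)\to F(O)$ is an equivalence. Then $F|_Z$ is constant with value $F(B)$.*

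*Proof.* Put $e=F(B)$. The natural map $\underline e\to F|_Z$ is an equivalence on stalks. For sheaves of spectra this suffices, because $Z$ locally has finite covering dimension [Lur09, 7.2.1.12, 7.2.3.6].

In general, apply this case to the sheaf of spectra $O\mapsto\operatorname{map}(d,F(O))$. For a closed simplex $K$ in a polyhedral chart of $Z$, we obtain

$$\operatorname{map}(d,e)\simeq\operatorname*{colim}_{O\supset K}\operatorname{map}(d,F(O))\qquad\text{for all }d\in\mathcal D.$$

So the ind-object $(F(O))_{O\supset K}$ is equivalent to $e$, and $F(K)\simeq e$. By Mayer–Vietoris, $\underline e\to F|_Z$ is an equivalence on all compact polyhedra in the chart. These exhaust every open subset of the chart, so the map is an equivalence of sheaves. $\square$

## Appendix B. Shrinking disks

Given identifications of the components of $V$ with $\mathbb R^n$, let $V^r\subset V$ be the union of the open balls of radius $r$ about the origins.

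**Lemma B.1.** *If $U\subset V$ is a homotopy equivalence in $\mathbb D(M)$, then $\mathrm{Conf}_m\langle U\rangle\subset\mathrm{Conf}_m\langle V\rangle$ is a weak equivalence.*

*Proof.* First let $U=V^r$. A compact subset of $\mathrm{Conf}_m\langle V\rangle$ lies in some $\mathrm{Conf}_m\langle V^R\rangle$. Choose an isotopy $h_t$ of $M$, compactly supported in $V$, that moves points radially inward and satisfies $h_0=\mathrm{id}$ and $h_1(V^R)\subset V^r$. It maps each of the two spaces into itself, and it deforms the compact subset into the smaller space. So the inclusion is a weak equivalence.

In general, choose charts and radii with $U^{r'}\subset V^r\subset U\subset V$. Apply the first case to $U^{r'}\subset U$ and to $V^r\subset V$, and use the two-out-of-six property. $\square$

**Lemma B.2.** *Let $y=y_1+\dots+y_l$ have one point in each component of $V\in\mathbb D(M)$. For $m\ge l$, the inclusion $y+\mathrm{SP}^{m-l}(M)\subset\mathrm{SP}^m(M)\langle V\rangle$ is a weak equivalence.*

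*Proof.* Centre the charts at the $y_i$. A compact subset of the larger space lies in some $\mathrm{SP}^m(M)\langle V^R\rangle$. Choose a radial homotopy $h_t$ of $M$, compactly supported in $V$, with $h_0=\mathrm{id}$ and with $h_1$ collapsing each ball of $V^R$ to its centre. It maps each of the two spaces into itself, and it deforms the compact subset into the smaller space. $\square$
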